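\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mn}[1]{[\![#1]\!]}

\title{Exact Lyapunov functions from neural networks of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}\noindent{\bf Abstract:}
Gr\"une proved that a compositional Lyapunov function of an $n$-dimensional system, with blocks of dimension $d$, can be approximated in value by a neural network with $\OO(n^{d+1}\eps^{-d})$ neurons. We show that, under uniform quadratic bounds and a regularity assumption, $\OO(n)$ neurons suffice for a network that is itself a Lyapunov function. This order is optimal. We then remove the assumption that a compositional Lyapunov function exists: every uniformly exponentially stable system composed of low-dimensional interactions of bounded total strength has such a network with one hidden layer. The coupling may be all-to-all, and no small-gain condition is needed. For general smooth systems, in contrast, networks of any depth with standard activation functions need exponentially many neurons. For sparse systems we also give a rigorous stability test of linear cost.
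\end{small}

\section{Introduction}

Grid based methods for computing Lyapunov functions need an amount of memory that is exponential in the state dimension $n$. Neural networks are used in the hope of avoiding this growth. The basic complexity result in this direction is due to Gr\"une \cite[Theorem 5.2]{Grue21}. He assumes that, after a linear change of coordinates, the system has a Lyapunov function $V=\sum_iV_i(z_i)$, where the $z_i$ are disjoint blocks of at most $d$ variables. He shows that a network with
\begin{equation}\label{eq:old}
\OO\big(nd+n^{d+1}\eps^{-d}\big)
\end{equation}
neurons approximates a multiple of $V$ up to $\eps$ in the maximum norm. The existence of $V$ is derived from a small-gain condition.

This leaves three questions open. First, closeness in the maximum norm gives no control of the orbital derivative, so the network need not be a Lyapunov function; see \cite[Section 8(ii)]{Grue21}. Second, it is not clear how many neurons are really needed. Third, the hypothesis concerns the unknown function $V$, whereas what is known in practice is the structure of the vector field.

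In this paper we answer these questions. We call a network an \emph{exact} Lyapunov function if it satisfies the Lyapunov inequalities at every point of the domain, including all points near the equilibrium. The constants in the following results do not depend on $n$.
\begin{enumerate}[(1)]
\item If there is a regular compositional Lyapunov function with quadratic bounds, then a network with $\OO(n)$ neurons is an exact Lyapunov function (Theorem \ref{thm:A}). The blocks may overlap. Under the original hypotheses of \cite{Grue21} alone, the number \eqref{eq:old} of neurons suffices to control the orbital derivative as well as the values (Proposition \ref{prop:rough}).
\item Our main result, Theorem \ref{thm:main}, makes no assumption on Lyapunov functions. If the vector field is compositional and exponentially stable, then a network with one hidden layer, $\OO(n)$ neurons and $\OO(n)$ bounded weights is an exact Lyapunov function. This holds even when the vector field has $n^2$ or more terms.
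\item At least $n$ neurons are always needed. Without structural assumptions exponentially many are needed, whatever the depth. Without exponential stability, or without differentiability at the equilibrium, there may be no exact network at all (Theorem \ref{thm:lower}).
\item For sparse systems, $n$ tests of bounded size certify a deep network with $\OO(n)$ neurons that has an invariant sublevel set containing a cube of fixed side length (Theorem \ref{thm:verify}).
\end{enumerate}
The main result is proved in two steps. We construct a polynomial Lyapunov function for which the degree and the total weight of the monomials containing any one variable are bounded. We then show that the gradient of such a polynomial is reproduced, up to an error $\eps\|x\|$, by only $\OO(n)$ reweighted monomials.

Several lines of work continue \cite{Grue21}. Polynomial bounds for approximating separable control Lyapunov functions are given in \cite{SMG25}. Overlapping blocks, with errors of the form $\eps\|x\|^2$ in the values, appear in \cite{SSKG25} under a decaying sensitivity assumption; see \cite{GS26} for a first nonlinear sensitivity result. For compositional vector fields, deep networks approximate the values of the flow and of Zubov's function with polynomial complexity \cite{KG22,KSX}. The decrease condition is obtained outside a small ball in \cite{GZY} and up to the equilibrium in \cite{Liu26}, in both cases without a bound on the size of the network. Verification by means of vector Lyapunov functions for the subsystems is studied in \cite{LMFZ}. To our knowledge, neither a linear bound for exact Lyapunov networks nor an exponential lower bound was known.

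Our proofs use several known ideas. Inserting a polynomial approximation of the flow into the classical converse Lyapunov function is the method of Peet and Papachristodoulou \cite{PP12}. For polynomial systems they obtain a degree bound that does not involve $n$, but they do not control the number of monomials beyond this. We produce monomials from finite differences of the activation function as in \cite{Mhas96}. The sparsification uses a theorem from \cite{BSS12} and adapts the halving argument of Bansal, Svensson and Trevisan \cite{BST19}, which builds on \cite{FM99,BL06}. The test in (4) is related to finite-step Lyapunov conditions; see \cite{NMW} and the references there.

Section \ref{sec:problem} states the problem. Section \ref{sec:comp} introduces the compositional structures and proves the converse theorem. Section \ref{sec:nn} contains the approximation results for networks, and Section \ref{sec:complexity} the upper and lower complexity bounds. Verification is treated in Section \ref{sec:verify}. Sections \ref{sec:discussion} and \ref{sec:conclusion} discuss the limits of the results and conclude.

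\section{Problem formulation}\label{sec:problem}

We study the system
\begin{equation}\label{eq:sys}
\dot x=f(x),\qquad x\in\R^n,
\end{equation}
where $f$ is Lipschitz and $f(0)=0$. Its flow is denoted by $\varphi(t,x)$. We write $\|\cdot\|_p$ for the $\ell_p$-norm and the induced matrix norm, $\|\cdot\|=\|\cdot\|_2$, and $Q_R$ for the cube $[-R,R]^k$ in the appropriate dimension $k$. As in \cite{Grue21}, we work on compact sets $K_n\subset Q_C$, where $C\ge1$ does not depend on $n$. We often use the Schur test: if all absolute row and column sums of a matrix $\Gamma$ are at most $B$, then $\|\Gamma\|_p\le B$ for $p\in\{2,\infty\}$.

A network with one hidden layer and $N$ neurons is a function
\[ W(x)=a_0+\sum_{k=1}^Na_k\,\sigma(w_k\cdot x+b_k). \]
In a deeper network, the neurons of one layer are the inputs of the next. Except in Section \ref{sec:lower}, $\sigma$ is an arbitrary $C^\infty$-function that is not a polynomial.

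\begin{definition}
A $C^1$-function $W$ is an \emph{exact Lyapunov function on $K_n$} if there are $c_1,c_2,c_3>0$ with
\begin{equation}\label{eq:exact}
c_1\|x\|^2\le W(x)\le c_2\|x\|^2,\qquad DW(x)f(x)\le-c_3\|x\|^2\qquad\text{for all }x\in K_n.
\end{equation}
\end{definition}

Our goal is to find the smallest network with this property. We call a quantity \emph{uniformly bounded} if it is bounded in terms of the fixed data only. These are $\sigma$, the prescribed tolerances, and the parameters $C,c,d,L,\ell,\omega,M,\lambda,\tau$ that appear below; they never include $n$. The symbol $\OO$ is used in the same sense, except that any displayed dependence on $\eps$ is not absorbed in the constant.

\begin{remark}
Property \eqref{eq:exact} is invariant under scaling of $W$, and some such invariance is necessary for a meaningful bound. Indeed, if $K_n$ lies in the domain of attraction of an asymptotically stable equilibrium, then there is a $C^\infty$ Lyapunov function $V$ near $K_n$ \cite{Wil69}. By \cite[Theorem 2.1]{Mhas96}, for each $m$ it can be approximated by $N$ neurons with error $A_mN^{-m/n}$. Given $\delta>0$, take $m\ge n/\delta$. Then the Lyapunov function $V/A_m$ is approximated up to $\eps$ by $\lceil\eps^{-\delta}\rceil$ neurons, without any structural assumption. Lowering the exponents in \eqref{eq:old} for a freely scaled function would therefore say nothing about stability.
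\end{remark}

\section{Compositional structures and a converse theorem}\label{sec:comp}

We fix $d,\ell\in\mathbb N$, $L\ge1$ and a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(r)\to0$ as $r\to0$. The letter $e$ denotes sets of at most $d$ indices, and $x_e=(x_j)_{j\in e}$.

\begin{definition}\label{def:reg}
A function $u:\R^k\to\R$ is \emph{$w$-regular} if $u(0)=0$, $u$ is Lipschitz with constant $w$, and there is $a\in\R^k$ with
\begin{equation}\label{eq:diff}
|u(z)-a\cdot z|\le w\,\omega(\|z\|)\|z\|\qquad\text{for all }z.
\end{equation}
\end{definition}

Thus differentiability is only required at the origin, and saturations are allowed. Functions given near a cube can be made globally Lipschitz by a cutoff.

\begin{definition}\label{def:compV}
A function $V:\R^n\to\R$ is \emph{compositional} if $V(x)=\sum_eV_e(x_e)$, where $V_e\in C^1$, $V_e(0)=0$, the partial derivatives of $V_e$ are $w_e$-regular, and $\sum_{e\ni j}w_e\le L$ for every $j$.
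\end{definition}

For disjoint sets $e$ this is the structure used in \cite{Grue21}. We also need a corresponding notion for the dynamics.

\begin{definition}\label{def:compf}
A map $F:\R^n\to\R^{n'}$ is a \emph{coupling map} if $F_i(x)=\sum_eF_{i,e}(x_e)$ with $w_{i,e}$-regular functions $F_{i,e}$ such that
\[ \sum_ew_{i,e}\le L\ \text{ for every }i,\qquad \sum_i\sum_{e\ni j}w_{i,e}\le L\ \text{ for every }j. \]
A vector field is \emph{compositional} if it is a composition of at most $\ell$ coupling maps. The intermediate dimensions are arbitrary.
\end{definition}

This class contains interconnections on graphs of bounded degree. It contains the all-to-all systems $\dot x_i=u_i(x_i)+\sum_ja_{ij}u_{ij}(x_i,x_j)$ with $1$-regular $u_i,u_{ij}$ and bounded absolute row and column sums of $(a_{ij})$. It also contains closed loops with neural controllers of bounded depth and arbitrary width, if the weight matrices have bounded absolute row and column sums and the activations, centered at the equilibrium, are regular. The bound $L$ need not be small, and the subsystems need not be stable.

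We next set up a bookkeeping for polynomials. For a polynomial or polynomial map $g$, let $\hat g$ be obtained by replacing all coefficients by their absolute values, and let $\one=(1,\dots,1)^T$. For a scalar polynomial $P=\sum_\alpha p_\alpha x^\alpha$ we put
\[ [P]:=\max_j\partial_j\hat P(\one)=\max_j\sum_\alpha\alpha_j|p_\alpha|. \]
For a polynomial map $g$ with $g(0)=0$, let $\mn g$ be the largest row or column sum of $D\hat g(\one)$. If $\deg g\le q$, $\tilde g(0)=0$, $R\ge1$ and $p\in\{2,\infty\}$, then
\begin{gather}
\|Dg(y)-Dg(y')\|_p\le qR^q\mn g\,\|y-y'\|_\infty\quad\text{for }y,y'\in Q_R,\label{eq:second}\\
\mn{g\circ\tilde g}\le\max\{1,\mn{\tilde g}\}^q\,\mn g,\qquad \big[\,\|g\|^2\big]\le2\mn g^2.\label{eq:compose}
\end{gather}
For \eqref{eq:second}, bound each entry by $qR^q\|y-y'\|_\infty$ times the corresponding entry of $D\hat g(\one)$ and use the Schur test. For \eqref{eq:compose}, note that $g(0)=0$ implies $\hat g(\one)\le\mn g\one$, and likewise for $\tilde g$. Now apply the chain rule to the majorants $\hat g\circ\hat{\tilde g}$ and $\sum_i\hat g_i^2$.

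\begin{lemma}\label{lem:local}
Let $k\le d$, $R\ge1$ and $\eta\in(0,1)$. The following polynomials on $\R^k$ exist, with degree and coefficients bounded in terms of $d,R,\eta,\omega$.
\begin{enumerate}[(a)]
\item For $1$-regular $u$, a polynomial $\tilde u$ with $|\tilde u(z)-u(z)|\le\eta\|z\|$ and $\|D\tilde u(z)\|\le2$ on $Q_R$.
\item For $U\in C^1$ with $1$-regular partial derivatives, a polynomial $\tilde U$ without constant and linear terms such that $|\partial_j\tilde U(z)-\partial_jU(z)|\le\eta\|z\|$ on $Q_R$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\zeta_s=s^{-k}\zeta(\cdot/s)$ be a standard mollifier supported in the ball of radius $s$. Put $u_s=u*\zeta_s-(u*\zeta_s)(0)$ and $K=4/\eta$. For $\|z\|\ge Ks$ we have $|u_s(z)-u(z)|\le2s\le\eta\|z\|/2$. For $\|z\|\le Ks$, the identity $Du_s-a^T=(u-a\cdot z)*D\zeta_s$ and \eqref{eq:diff} give
\[ \|Du_s(z)-a^T\|\le c_d(K+1)\,\omega((K+1)s). \]
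Together with \eqref{eq:diff}, this shows that $|u_s-u|\le\eta\|z\|/2$ everywhere, for some $s=s(d,\eta,\omega)$.

We have $u_s(0)=0$, $\|Du_s\|\le1$ and $\|D^2u_s\|\le c_d/s$. So the functions $u_s$ form a precompact subset of $C^1(Q_R)$. Polynomials are dense in this space. Hence there is a fixed finite list of polynomials, one of which is $\eta/2$-close to $u_s$ in $C^1(Q_R)$. Subtracting its value at $0$ proves (a).

For (b), let $U_s$ be $U*\zeta_s$ minus its first order Taylor polynomial at $0$. Then $\partial_jU_s=(\partial_jU)_s$, and the $U_s$ are precompact in $C^2(Q_R)$. Approximate in this space and subtract the affine part of the approximant.
\end{proof}

\begin{lemma}\label{lem:global}
Let $R\ge1$, $\eta>0$ and $L_0:=(2dL)^\ell$.
\begin{enumerate}[(a)]
\item Let $V$ be compositional. Then $\|DV(x)\|\le dL\|x\|$. There is a polynomial $P$ without constant and linear terms such that $\deg P$ and $[P]$ are uniformly bounded and $\|DP(x)-DV(x)\|\le\eta\|x\|$ on $Q_R$. Each monomial of $P$ only involves the variables of one set $e$.
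\item Let $f$ be compositional and let $p\in\{2,\infty\}$. Then $f$ is $L_0$-Lipschitz for $\|\cdot\|_p$. There is a polynomial map $g$, the same for both $p$, such that $\deg g$ and $\mn g$ are uniformly bounded and
\[ \|Dg(x)\|_p\le L_0,\qquad\|f(x)-g(x)\|_p\le\eta\|x\|_p\qquad\text{on }Q_R. \]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The symmetric matrix $\Gamma_{ji}=\sum_{e\ni i,j}w_e$ has row sums at most $dL$, and $|\partial_jV(x)|\le\sum_i\Gamma_{ji}|x_i|$. Apply Lemma \ref{lem:local}(b) with tolerance $\eta'$ to each $V_e/w_e$ and set $P=\sum_ew_e\tilde U_e$. Then $|\partial_j(P-V)(x)|\le\eta'\sum_i\Gamma_{ji}|x_i|$ and $\partial_j\hat P(\one)=\OO(\sum_{e\ni j}w_e)$. The Schur test gives the claims.

(b) For a coupling map $F$, the matrix $\Gamma_{ij}=\sum_{e\ni j}w_{i,e}$ has row and column sums at most $dL$. Since $|F_i(x)-F_i(y)|\le\sum_j\Gamma_{ij}|x_j-y_j|$, the map $F$ is $dL$-Lipschitz in both norms. Approximate each $F_{i,e}/w_{i,e}$ by Lemma \ref{lem:local}(a) on $Q_{L_0R}$, with tolerance $\eta'$. The resulting map $G$ satisfies on this cube
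\[ |\partial_jG_i|\le2\Gamma_{ij},\qquad|G_i(x)-F_i(x)|\le\eta'\sum_j\Gamma_{ij}|x_j|,\qquad\partial_j\hat G_i(\one)=\OO(\Gamma_{ij}). \]
Let $g$ be the composition of the maps $G$. For $x\in Q_R$, all intermediate points lie in $Q_{L_0R}$, so $\|Dg\|_p\le L_0$. Exchanging the factors one at a time gives $\|f(x)-g(x)\|_p\le\ell L_0\eta'\|x\|_p$. The bound on $\mn g$ follows from \eqref{eq:compose}.
\end{proof}

The Euler scheme for $g$ approximates the flow of $f$. The next lemma shows that it also has almost the right derivative along $f$, although $f$ need not be differentiable. We write $E:=\exp(L_0\tau)$.

\begin{lemma}\label{lem:euler}
Let $f$ be compositional and $\tau,\delta>0$. There are a uniformly bounded $m$ with $h:=\tau/m\le\delta$ and a map $g$ as in Lemma \ref{lem:global}(b) with the following property. The iterates $\Phi^k$, $k\le m$, of $\Phi=\mathrm{id}+hg$ have uniformly bounded degree and $\mn{\Phi^k}$. For $x\in Q_C$, $x_k:=\Phi^k(x)$ and $p\in\{2,\infty\}$ we have $\|x_k\|_p\le E\|x\|_p$, $\|g(x_k)\|_p\le L_0E\|x\|_p$ and
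\begin{align}
\|x_k-\varphi(kh,x)\|_p&\le\delta\|x\|_p&&(k\le m),\label{eq:e1}\\
\big\|D\Phi^k(x)f(x)-\tfrac1h(x_{k+1}-x_k)\big\|_p&\le\delta\|x\|_p&&(k<m).\label{eq:e2}
\end{align}
\end{lemma}
\begin{proof}
Take $g$ for $R=EC$ and a tolerance $\eta$ to be chosen. By induction, $x_k\in Q_R$ and $\|x_k\|_p\le(1+hL_0)^k\|x\|_p\le E\|x\|_p$. Also $\|\varphi(t,x)\|_p\le E\|x\|_p$ for $t\le\tau$. The errors $d_k=\|x_k-\varphi(kh,x)\|_p$ satisfy
\[ d_{k+1}\le(1+hL_0)d_k+hE(\eta+hL_0^2)\|x\|_p, \]
and so $d_k\le\tau E^2(\eta+hL_0^2)\|x\|_p$.

Let $r_k=D\Phi^k(x)f(x)-g(x_k)$, which is the vector in \eqref{eq:e2}. Then $\|r_0\|_p\le\eta\|x\|_p$ and
\[ r_{k+1}=(I+hDg(x_k))\,r_k+\big(g(x_k)+Dg(x_k)(x_{k+1}-x_k)-g(x_{k+1})\big). \]
Let $\Lambda$ be the constant in \eqref{eq:second}. The last bracket has norm at most
\[ \Lambda\|x_{k+1}-x_k\|_\infty\|x_{k+1}-x_k\|_p\le\Lambda h^2L_0^2RE\|x\|_p. \]
Hence $\|r_k\|_p\le E(\eta+\tau\Lambda hL_0^2RE)\|x\|_p$. We first choose $\eta$ small, which fixes a bound for $\Lambda$, and then $h$. The bounds for $\Phi^k$ follow from \eqref{eq:compose}.
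\end{proof}

The following converse theorem takes the place of the small-gain theorem in \cite{Grue21}.

\begin{theorem}\label{thm:converse}
Let $f$ be compositional and $\tau,\eps>0$. There is a polynomial $P$ without constant and linear terms, with uniformly bounded $\deg P$ and $[P]$, such that on $Q_C$
\[ \Big|P(x)-\int_0^\tau\|\varphi(t,x)\|^2dt\Big|\le\eps\|x\|^2,\qquad\big|DP(x)f(x)+\|x\|^2-\|\varphi(\tau,x)\|^2\big|\le\eps\|x\|^2. \]
\end{theorem}
\begin{proof}
Put $P=h\sum_{k<m}\|\Phi^k\|^2$, with $\Phi$ from Lemma \ref{lem:euler}. By \eqref{eq:compose}, $[P]$ is uniformly bounded. For $t\in[kh,(k+1)h]$ we have $\|\varphi(t,x)-x_k\|\le\delta(1+L_0E)\|x\|$. This gives the first estimate for small $\delta$. By \eqref{eq:e2}, the orbital derivative $DP(x)f(x)=2h\sum_{k<m}x_k\cdot D\Phi^k(x)f(x)$ differs by at most $2\tau E\delta\|x\|^2$ from
\[ 2\sum_{k<m}x_k\cdot(x_{k+1}-x_k)=\|x_m\|^2-\|x\|^2-\sum_{k<m}\|x_{k+1}-x_k\|^2. \]
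The last sum is at most $\tau\delta L_0^2E^2\|x\|^2$. By \eqref{eq:e1}, $\|x_m\|^2$ differs from $\|\varphi(\tau,x)\|^2$ by at most $2E\delta\|x\|^2$. Since $E$ does not depend on $\delta$, the second estimate follows for small $\delta$.
\end{proof}

\section{Neural networks and sparse polynomials}\label{sec:nn}

We first represent monomials by neurons. Near the equilibrium it is essential that the error be relative.

\begin{lemma}\label{lem:mono}
Let $k,m\in\mathbb N$ and $R>0$. There is $b\in\R$ such that, for each $0\ne\alpha\in\{0,\dots,m\}^k$ and $\nu>0$, a linear combination $N_{\alpha,\nu}$ of the neurons $\sigma(b+\nu\beta\cdot z)$, $0\le\beta\le\alpha$, has the form
\[ N_{\alpha,\nu}(z)=z^\alpha\mu_{\alpha,\nu}(z),\qquad\text{where }\mu_{\alpha,\nu}\to1\text{ in }C^1(Q_R)\text{ as }\nu\to0. \]
\end{lemma}
\begin{proof}
Take an open interval on which $\sigma^{(mk)}$ has no zero. By Rolle's theorem the lower derivatives have finitely many zeros there. So there is $b$ with $\sigma^{(r)}(b)\ne0$ for all $r\le mk$. Write $z^\alpha=z_{j_1}\cdots z_{j_r}$. The formula for iterated differences reads
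\[ \sum_{\beta\le\alpha}(-1)^{|\alpha-\beta|}\binom\alpha\beta\sigma(b+\nu\beta\cdot z)=\nu^rz^\alpha\int_{[0,1]^r}\sigma^{(r)}\Big(b+\nu\sum_is_iz_{j_i}\Big)ds. \]
Now divide by $\nu^r\sigma^{(r)}(b)$.
\end{proof}

In particular, $\|D(N_{\alpha,\nu}-z^\alpha)\|\le o(1)\|z\|^{|\alpha|-1}$ on $Q_R$ as $\nu\to0$. Moreover, $(m+1)^k$ neurons approximate any polynomial of degree at most $m$ in each of $k$ variables arbitrarily well in $C^1(Q_R)$.

The polynomial from Theorem \ref{thm:converse} may have about $n^{\deg P}$ monomials, so most of them must be discarded. For a $k$-linear form
\[ A(u_1,\dots,u_k)=\sum_{J=(j_1,\dots,j_k)}a_J\,u_{1,j_1}\cdots u_{k,j_k} \]
on $\R^n$, let $\langle A\rangle=\max_j\sum_{J\ni j}|a_J|$. The next lemma is a version of the hypergraph sparsification in \cite{BST19} for such forms.

\begin{lemma}\label{lem:sparse}
For $k\ge2$ and $\eta>0$ there is $\Delta_*=\Delta_*(k,\eta)$ with the following property. For each $A$ with $\langle A\rangle\le1$ there is a form $B$ with $\langle B\rangle\le2$ and at most $2\Delta_*n$ nonzero coefficients, all at positions where $a_J\ne0$, such that
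\[ |(A-B)(u_1,\dots,u_k)|\le\eta|S| \]
for all $S\subset\{1,\dots,n\}$ and all $u_1,\dots,u_k\in Q_1$ supported in $S$.
\end{lemma}
\begin{proof}
\emph{Step 1: halving.} Let $\EE$ be a finite multiset of tuples $J$, each carrying a sign, and let $A_\EE$ be the sum of the corresponding signed products. Suppose that every index has degree at most $\Lambda\ge1$, that is, it occurs in at most $\Lambda$ tuples. Put
\[ G=k\Lambda,\qquad t=t(\Lambda)=\sqrt{2\Lambda\ln(2^{k+3}G^4)}. \]
We claim that there is $\EE'\subset\EE$ such that $\deg_{\EE'}(j)\le(\deg_\EE(j)+t)/2$ for all $j$, and $|(A_\EE-2A_{\EE'})(u_1,\dots,u_k)|\le t|S|$ for all $S$ and $u_r$ as above.

Put each element of $\EE$ into $\EE'$ independently with probability $1/2$. Call two indices adjacent if they occur in a common tuple. Closed neighborhoods in this graph have at most $G$ elements. The form splits over the components of $S$ and is multilinear. Hence it suffices to consider connected $S$ and $u_r\in\{\pm1\}^S$.

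For connected $S$, let $\mathcal B_S$ be the event that the estimate fails for some such $u_1,\dots,u_k$ or, if $S=\{j\}$, that the degree bound fails at $j$. At most $\Lambda|S|$ tuples lie in $S$. Hoeffding's inequality and a union bound give
\[ \mathbb P(\mathcal B_S)\le\big(2^{k+2}\exp(-t^2/(2\Lambda))\big)^{|S|}=2^{-|S|}y_S,\qquad y_S:=G^{-4|S|}. \]
The event $\mathcal B_S$ only depends on the tuples that meet $S$. It is thus independent of the family of all $\mathcal B_{S'}$ for which $S'$ misses the closed neighborhood of $S$. A given index lies in at most $G^{2r-2}$ connected sets of size $r$, as one sees by walking around a spanning tree. For the remaining sets $S'$ we therefore have
\[ \sum_{S'}y_{S'}\le G|S|\sum_{r\ge1}G^{2r-2}G^{-4r}\le\frac{|S|}4,\qquad\text{so}\quad\prod_{S'}(1-y_{S'})\ge2^{-|S|}. \]
Thus $\mathbb P(\mathcal B_S)\le y_S\prod_{S'}(1-y_{S'})$. By the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}, with positive probability no $\mathcal B_S$ occurs. This proves the claim.

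\emph{Step 2: iteration.} Choose an integer $\Delta_*$ with
\[ \sum_{i\ge0}\frac{t(2^{i+1}\Delta_*)}{2^i\Delta_*}\le\min\{1,\eta/2\}, \]
and choose $r$ with $\Delta_0:=2^r\Delta_*\ge2n^k/\eta$. Round the $a_J$ toward zero to multiples of $1/\Delta_0$. This changes the form by at most $\eta/2$ on arguments in $Q_1$. The result is $A_{\EE_0}/\Delta_0$ for a multiset $\EE_0$ with degrees at most $\Delta_0$.

Let $\Delta_i=2^{-i}\Delta_0$, and obtain $\EE_{i+1}$ from $\EE_i$ by Step 1 with $\Lambda=2\Delta_i$. In this step the normalized degrees $\deg_{\EE_i}/\Delta_i$ increase by at most $t(2\Delta_i)/\Delta_i$. The form $A_{\EE_i}/\Delta_i$ changes by at most $|S|\,t(2\Delta_i)/\Delta_i$. By the choice of $\Delta_*$ the normalized degrees never exceed $2$, so every step is admissible. The form $B=A_{\EE_r}/\Delta_*$ has the required properties.
\end{proof}

For quadratic terms we use the following result of Batson, Spielman and Srivastava \cite{BSS12}. Given $v_1,\dots,v_m\in\R^n$ and $\eta\in(0,1)$, there are $s_i\ge0$, of which at most an absolute constant times $n/\eta^2$ are nonzero, with
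\begin{equation}\label{eq:bss}
(1-\eta)\sum_iv_iv_i^T\preceq\sum_is_iv_iv_i^T\preceq(1+\eta)\sum_iv_iv_i^T.
\end{equation}

\begin{theorem}\label{thm:net}
Let $P$ be a polynomial on $\R^n$ without constant and linear terms, with uniformly bounded $\deg P$ and $[P]$, and let $\eps>0$. There is a network $W$ with one hidden layer, $\OO(n)$ neurons and uniformly bounded weights such that
\[ |W(x)-P(x)|\le\eps\|x\|^2,\qquad\|DW(x)-DP(x)\|\le\eps\|x\|\qquad\text{on }Q_C. \]
Each neuron only reads variables that occur together in one monomial of $P$.
\end{theorem}
\begin{proof}
In Steps 1 and 2 we find a polynomial $\tilde P$ with $\OO(n)$ monomials, uniformly bounded $[\tilde P]$, and $\|D\tilde P-DP\|\le\frac\eps2\|x\|$ on $Q_C$. For this we may rescale and treat the homogeneous parts separately. So let $C=1$ and $[P]\le1$, and let $P$ be homogeneous of degree $k$.

\emph{Step 1: $k\ge3$.} Write $P(x)=A(x,\dots,x)$, using one tuple for each monomial, so that $\langle A\rangle\le1$. Take $B$ from Lemma \ref{lem:sparse} and put $\tilde P(x)=B(x,\dots,x)$ and $F=A-B$. Then $[\tilde P]\le2k$ and $\langle F\rangle\le3$. For $r\ne s$ we have
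\begin{equation}\label{eq:F}
|F(u_1,\dots,u_k)|\le3\|u_r\|_1\prod_{i\ne r}\|u_i\|_\infty,\qquad|F(u_1,\dots,u_k)|\le3\|u_r\|\|u_s\|\prod_{i\ne r,s}\|u_i\|_\infty,
\end{equation}
the latter by the Cauchy--Schwarz inequality.

Let $x\in Q_1$ and $\|y\|=\|x\|$. Then $D(P-\tilde P)(x)y$ is a sum of $k$ terms $F(x,\dots,y,\dots,x)$. Fix one of them and $\gamma\in(0,1)$. Let $S$ be the set of $j$ with $|x_j|>\gamma$ or $|y_j|>\gamma$, so that $|S|\le2\|x\|^2/\gamma^2$.

First delete the entries of $y$ of modulus larger than $1/\gamma$. They have $\ell_1$-norm at most $\gamma\|x\|^2$, so by \eqref{eq:F} the term changes by at most $3\gamma\|x\|^2$. Next delete the entries outside $S$, in one argument after the other. Each deleted vector has maximum norm at most $\gamma$. Since $k\ge3$, two other arguments can be measured in the Euclidean norm in \eqref{eq:F}. We let $y$ be one of them unless it is the argument being changed. So each of these $k$ steps costs at most $3\gamma\|x\|^2$. By Lemma \ref{lem:sparse}, what remains is at most $\eta|S|/\gamma$. Altogether,
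\[ \|D(P-\tilde P)(x)\|\le k\big(3(k+1)\gamma+2\eta\gamma^{-3}\big)\|x\|. \]
We choose first $\gamma$ and then $\eta$ small.

\emph{Step 2: $k=2$.} For a mixed term $p_{ij}x_ix_j$, $i<j$, define $v_{ij}$ by $v_{ij}\cdot x=|p_{ij}/2|^{1/2}(x_i+\operatorname{sgn}(p_{ij})x_j)$. With $H=\sum v_{ij}v_{ij}^T$ we have $P=x^THx+\sum_jd_jx_j^2$, where $|d_j|\le1$ and $\|H\|\le1$. Replace $H$ by the middle matrix $\tilde H$ in \eqref{eq:bss}. This leaves $\OO(n)$ monomials and changes the gradient by at most $2\eta\|x\|$. The off-diagonal entries in row $j$ of $\tilde H$ have absolute sum $\tilde H_{jj}\le2$. Hence $[\tilde P]$ is bounded.

\emph{Step 3: neurons.} Write $\tilde P=\sum\tilde p_\alpha x^\alpha$. Apply Lemma \ref{lem:mono} to each monomial, as a function of the variables it contains, and set $W=\sum\tilde p_\alpha N_{\alpha,\nu}$. This takes $\OO(n)$ neurons. Up to relabeling only boundedly many monomials occur, and all have degree at least $2$. So for any $\eta>0$, a value of $\nu$ independent of $n$ gives
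\[ |\partial_j(W-\tilde P)(x)|\le\eta\sum_i\Gamma_{ji}|x_i|\quad\text{on }Q_C,\qquad\Gamma_{ji}=\sum_{\alpha:\ \alpha_i,\alpha_j>0}|\tilde p_\alpha|. \]
The matrix $\Gamma$ is symmetric with row sums at most $[\tilde P]\deg P$. For small $\eta$, the Schur test yields the gradient estimate. Since $W(0)=P(0)=0$, integration along rays yields the estimate for the values.
\end{proof}

\section{Network size and complexity analysis}\label{sec:complexity}

\subsection{The case of a compositional Lyapunov function}

As in \cite{Grue21}, the compositional structure may be hidden by a change of coordinates $y=Tx$, which is carried out by a first layer of linear neurons.

\begin{theorem}\label{thm:A}
Let $T$ be invertible with $\|T\|_\infty\le c$, and let $\tilde f(y)=Tf(T^{-1}y)$. Suppose that a compositional function $V$ satisfies
\[ V(y)\ge\|y\|^2/L,\qquad DV(y)\tilde f(y)\le-\|y\|^2,\qquad\|\tilde f(y)\|\le L\|y\|\qquad\text{on }TK_n. \]
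For each fixed $\eps\in(0,1)$ there is a network $W$ with one linear layer, one nonlinear layer and $\OO(n)$ neurons such that
\[ |W(x)-V(Tx)|\le\frac\eps L\|Tx\|^2,\qquad DW(x)f(x)\le-(1-\eps)\|Tx\|^2\qquad\text{on }K_n. \]
In particular, $W$ is an exact Lyapunov function on $K_n$. If the sets $e$ are disjoint, then $W$ has the architecture of \cite[Theorem 5.2]{Grue21}, with sublayers whose width does not depend on $n$.
\end{theorem}
\begin{proof}
We have $TK_n\subset Q_R$ for $R=\max\{1,cC\}$. Lemma \ref{lem:global}(a) and Theorem \ref{thm:net}, applied on $Q_R$, give a network $\tilde W$ with $\tilde W(0)=0$ and $\|D\tilde W(y)-DV(y)\|\le(\eps/L)\|y\|$. Then $W(x)=\tilde W(Tx)$ satisfies both estimates. Since $V(y)\le dL\|y\|^2$ and $T$ is invertible, \eqref{eq:exact} follows. Each neuron only reads variables from one set $e$. If these sets are disjoint, each of them carries boundedly many monomials, and hence boundedly many neurons.
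\end{proof}

Theorem \ref{thm:A} assumes more than \cite{Grue21}, and Theorem \ref{thm:lower}(c) will show that exactness requires additional assumptions. Without them one can still control the orbital derivative, at no extra cost in \eqref{eq:old}. We state this for $T=I$; a general $T$ is handled by the linear layer as above.

\begin{proposition}\label{prop:rough}
Let $f$ have Lipschitz constant $L_f$. Let $V=\sum_iV_i(z_i)$ be a $C^1$-function with disjoint blocks $z_i$ of dimension at most $d$, normalized such that $V_i(0)=0$ and $|\partial_jV|\le1$ on $Q_{C+2}$. Suppose that $DVf\le-\psi$ on $Q_{C+1}$ for a convex function $\psi$. For each $\eps\in(0,1)$ there is a network $W$ with one sublayer per block and $\OO(n^{d+1}\eps^{-d})$ neurons such that
\[ |W-V|\le\eps,\qquad DWf\le-\psi+L_f\eps\qquad\text{on }Q_C. \]
The implied constant depends only on $C$ and $d$.
\end{proposition}

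Every global compositional Lyapunov function in the sense of \cite{Grue21} satisfies these hypotheses after scaling. For $\psi$ one can take the convex envelope of $-DVf$ on $Q_{C+1}$, which is positive away from $0$ by Carath\'eodory's theorem.

\begin{proof}
Let $A=2C+2$, let $m$ be odd, and let $\mathcal T_m$ be the Chebyshev polynomial, so that $|\mathcal T_m(s)|=|\sin(m\arcsin s)|$ on $[-1,1]$. We use the even polynomial $\kappa(t)=\gamma\,(\mathcal T_m(t/A)/t)^4$, normalized by $\int_{-1}^1\kappa=1$. The quotient has modulus $\OO(\min\{m,1/|t|\})$ for $|t|\le A$, and modulus at least $2m/(\pi A)$ for $|t|\le1/m$. Hence $\gamma=\OO(m^{-3})$ and
\[ \int_{-1}^1t^2\kappa(t)\,dt=\OO(m^{-2}),\qquad\int_{1\le|t|\le A}\kappa(t)\,dt=\OO(m^{-3}). \]
Let $\xi\in Q_1$ have independent coordinates with density $\kappa$. Put $V^\sharp(x)=\E V(x+\xi)=\sum_iV_i^\sharp(z_i)$. On $Q_C$ we have $|V^\sharp-V|\le\E\|\xi\|_1=\OO(n/m)$. Since $\|DV\|\le\sqrt n$ and $\E\xi=0$, Jensen's inequality gives
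\[ DV^\sharp(x)f(x)\le\E\big(DV(x+\xi)f(x+\xi)\big)+\sqrt n\,L_f\,\E\|\xi\|\le-\psi(x)+L_f\,\OO(n/m). \]

Let $\chi$ be a fixed smooth cutoff that equals $1$ on $Q_{C+1}$ and is supported in $Q_{C+2}$. Then
\[ P_i(z)=\int(\chi V_i)(z+t)\prod_j\kappa(t_j)\,dt \]
is a polynomial of degree at most $4m$ in each variable. For $z\in Q_C$ only $t\in Q_A$ contributes, and the integral over $t\in Q_1$ equals $V_i^\sharp(z)$. Thus $P_i-V_i^\sharp=\OO(m^{-3})$ in $C^1(Q_C)$. By Lemma \ref{lem:mono}, the same estimate holds for a network $W_i$ with at most $(4m+1)^d$ neurons in place of $P_i$.

Let $W=\sum_iW_i$. Since $\|f\|\le L_fC\sqrt n$ on $Q_C$, we obtain $|W-V|=\OO(n/m)$ and $DWf\le-\psi+L_f\,\OO(n/m)$. It remains to take $m$ of order $n/\eps$.
\end{proof}

\subsection{The case of a compositional vector field}

We come to the main result, in which nothing is assumed about Lyapunov functions.

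\begin{theorem}\label{thm:main}
Let $f$ be a compositional vector field, and suppose that for some $M,\lambda>0$
\[ \|\varphi(t,x)\|\le M\exp(-\lambda t)\|x\|\qquad\text{for all }x\in K_n,\ t\ge0. \]
For each $\eps\in(0,1/(4L_0)]$ there are $\kappa=\kappa(C,d,L,\ell,\omega,M,\lambda,\eps)$ and a network $W$ with one hidden layer and at most $\kappa n$ neurons such that on $K_n$
\[ \frac1{4L_0}\|x\|^2\le W(x)\le\Big(\frac{M^2}{2\lambda}+\eps\Big)\|x\|^2,\qquad\big|DW(x)f(x)+\|x\|^2\big|\le\eps\|x\|^2. \]
In particular, $W$ is an exact Lyapunov function on $K_n$. The weights and the number of inputs of each neuron are uniformly bounded.
\end{theorem}
\begin{proof}
Let $V(x)=\int_0^\infty\|\varphi(t,x)\|^2dt$. Since $\|\varphi(t,x)\|\ge\exp(-L_0t)\|x\|$, we have
\[ \|x\|^2/(2L_0)\le V(x)\le M^2\|x\|^2/(2\lambda)\qquad\text{on }K_n. \]
Choose $\tau$ with $M^2\exp(-2\lambda\tau)\max\{1,1/(2\lambda)\}\le\eps/3$. Take $P$ from Theorem \ref{thm:converse} with tolerance $\eps/3$. On $K_n$, both $|P-V|$ and $|DPf+\|x\|^2|$ are at most $\frac23\eps\|x\|^2$. Now take $W$ from Theorem \ref{thm:net} with tolerance $\eps/(3L_0)$. Since $\|f(x)\|\le L_0\|x\|$, both $|W-V|$ and $|DWf+\|x\|^2|$ are at most $\eps\|x\|^2$ on $K_n$. The claims follow.
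\end{proof}

\begin{remark}
Theorems \ref{thm:converse} and \ref{thm:net} do not assume stability. For any compositional $f$ and any $\tau>0$, they give a network with $\OO(n)$ neurons that is positive definite on $Q_C$ and satisfies $DW(x)f(x)\le-\|x\|^2/2$ at every $x\in Q_C$ with $\|\varphi(\tau,x)\|\le\|x\|/2$. This also applies, away from the equilibrium, to systems that are only asymptotically stable.
\end{remark}

\subsection{Lower bounds}\label{sec:lower}

We call $W$ \emph{decreasing} on a set if it strictly decreases along every nonconstant piece of trajectory in that set. This is weaker than \eqref{eq:exact} and makes sense for nonsmooth networks.

In (b) and (c) below, $\sigma$ is the softplus, logistic, hyperbolic tangent or ReLU function. The networks may have any depth and any acyclic wiring, and they may contain linear neurons. The VC dimension of such networks is polynomially bounded in the numbers of neurons and weights. This is proved in \cite{KM97} for Pfaffian activations, which include the first three, and in \cite{GJ95} for ReLU. Every acyclic wiring is contained in the complete one, and $W(x)-W(x')$ is a network with twice as many inputs and neurons as $W$. So there is $\gamma=\gamma(\sigma)$ such that, for $n\ge2$, the family of sets
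\begin{equation}\label{eq:vc}
\{(x,x')\in\R^{2n}:W(x)>W(x')\},\quad W\text{ a network with at most }N\text{ neurons},
\end{equation}
has VC dimension at most $(N+n)^\gamma$.

\begin{theorem}\label{thm:lower}
\begin{enumerate}[(a)]
\item A layered network that is positive definite near $0\in\R^n$ has at least $n$ neurons in its first hidden layer.
\item For every $n\ge2$ there is a $C^\infty$ vector field on $\R^n$ with $\|\varphi(t,x)\|\le2\exp(-t)\|x\|$ for all $x$ and $t\ge0$, and with derivatives of every order $k\ge1$ bounded independently of $n$ in the Euclidean operator norm, such that every network that is decreasing on $Q_1$ has at least $2^{n/\gamma}-n$ neurons.
\item There is a globally exponentially stable Lipschitz vector field on $\R^2$ for which no network is decreasing on any neighborhood of $0$. There is also an asymptotically stable compositional vector field on $\R^2$ with this property. Both have a global $C^1$ Lyapunov function.
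\end{enumerate}
\end{theorem}
\begin{proof}
(a) With fewer than $n$ neurons, the first weight matrix has a nontrivial kernel, on which $W$ is constant.

(b) Let $c_1,\dots,c_J$ be a maximal $1/8$-separated subset of the shell $1/4\le\|x\|\le1/2$. Comparing volumes gives $J\ge4^n-2^n\ge2^n$. Let $r=1/32$, and fix a smooth function $\vartheta$ that equals $\pi$ on $[0,r/2]$ and $0$ on $[r,\infty)$. Let $R_j(\theta)$ be the rotation by the angle $\theta$ in a plane through $0$ and $c_j$. For $I\subset\{1,\dots,J\}$ define
\[ H(x)=c_j+R_j\big(\vartheta(\|x-c_j\|)\big)(x-c_j)\qquad\text{if }j\in I\text{ and }\|x-c_j\|\le r, \]
and $H(x)=x$ otherwise. The balls are disjoint, and $H$ preserves the distance to their centers. So $H$ is a diffeomorphism, and its inverse is obtained by replacing $\vartheta$ by $-\vartheta$. All derivatives of $H$ and $H^{-1}$ are bounded independently of $n$ and $I$, and $\frac79\|x\|\le\|H(x)\|\le\frac97\|x\|$. The vector field
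\[ f_I(x)=-DH(H^{-1}(x))\,H^{-1}(x) \]
equals $-x$ outside the balls and has the flow $\varphi(t,x)=H(\exp(-t)H^{-1}(x))$. It therefore satisfies the stated bounds.

Let $c_j^\pm=c_j\pm\frac r2c_j/\|c_j\|$. For $j\notin I$, the segment between these points is a piece of trajectory running from $c_j^+$ to $c_j^-$. For $j\in I$, the map $H$ reverses this segment, so it runs from $c_j^-$ to $c_j^+$. Hence every decreasing $W$ satisfies
\[ W(c_j^+)>W(c_j^-)\iff j\notin I. \]
If every $f_I$ has a decreasing network with at most $N$ neurons, then \eqref{eq:vc} shatters the $J$ pairs $(c_j^+,c_j^-)$, and $(N+n)^\gamma\ge2^n$. This proves (b) for a suitable $I$.

(c) Use the same construction in $\R^2$ with centers $4^{-j}(1/4,0)$ and radii $4^{-j}r$ for $j\ge0$, rescaling $\vartheta$ accordingly. The balls are disjoint. Rescaling preserves Lipschitz constants, so $f_I$ is Lipschitz for every set $I$ of indices, and the formula for the flow remains valid. The function $V=\|H^{-1}(x)\|^2$ is $C^1$, has a Lipschitz gradient, and satisfies $DVf_I=-2V$.

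Split the indices into consecutive finite groups $G_1,G_2,\dots$ with $|G_N|>(N+2)^\gamma$. By the VC bound, we can choose $I\cap G_N$ such that no network with at most $N$ neurons orders all the pairs in $G_N$ correctly. Every neighborhood of $0$ contains the balls of $G_N$ for all large $N$. So no network is decreasing there.

Finally, $\min\{1,\|x\|\}f_I(x)$ has the same oriented orbits and the same Lyapunov function. It is Lipschitz and bounded by a multiple of $\|x\|^2$. Hence it is compositional with $d=2$, $\ell=1$ and $\omega(s)=s$.
\end{proof}

Part (a) shows that the order $\OO(n)$ in Theorems \ref{thm:A} and \ref{thm:main} is optimal whenever $K_n$ is a neighborhood of $0$. Part (b) shows that smoothness cannot replace compositionality. In (b), the function $\|H^{-1}(x)\|^2$ satisfies the hypotheses of Theorem \ref{thm:A} with a single block of dimension $d=n$, with $\omega(s)=s$ and an absolute constant $L$. So the constant in that theorem must grow exponentially with $d$. Part (c) shows that neither condition \eqref{eq:diff} nor exponential stability can be omitted.

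\section{Verifying the network}\label{sec:verify}

The sublevel sets of the networks above are comparable to Euclidean balls, and a ball inside $Q_C$ is a small part of this cube. For sparse systems we now construct a network whose sublevel sets are comparable to cubes, and whose validity follows from low-dimensional tests.

Let $f$ be a coupling map in which each $f_i$ consists of a single term $f_{i,e}$. Fix $\tau>0$, and take $\Phi$ and $m$ from Lemma \ref{lem:euler} with $\delta=\min\{1/8,1/(48\tau)\}$. By construction, $g_i$ only depends on the variables of $f_i$. Hence the components $\Phi_i^k$, $k\le m$, only depend on a set $I_i\ni i$ of at most $(d+1)^m$ variables. Our test is
\begin{equation}\label{eq:test}
|\Phi_i^m(x)|\le\tfrac14\|x_{I_i}\|_\infty\qquad\text{for all }x_{I_i}\in Q_C,\quad i=1,\dots,n.
\end{equation}
Each of these $n$ conditions concerns one polynomial of bounded degree in boundedly many variables. By Tarski's theorem, it can be decided with a bounded number of arithmetic operations and comparisons. Given $g$, the whole test thus takes $\OO(n)$ such operations.

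\begin{theorem}\label{thm:verify}
In this setting, let $M\le E$ be such that $\|\varphi(t,x)\|_\infty\le M\|x\|_\infty$ for $x\in Q_C$ and $t\in[0,\tau]$.
\begin{enumerate}[(a)]
\item If $\|\varphi(\tau,x)\|_\infty\le\|x\|_\infty/8$ on $Q_C$, then \eqref{eq:test} holds.
\item If \eqref{eq:test} holds, then there is a network $W$ with $\OO(n)$ neurons in $\OO(1+\log n)$ layers that is positive definite and satisfies $DWf\le-W/(12\tau)$ on $Q_C$. A sublevel set of $W|_{Q_C}$ is forward invariant, lies in the domain of attraction, and contains $Q_r$ for all $r<C/(16(M+1))$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By \eqref{eq:e1}, $\|\Phi^m(x)\|_\infty\le\|x\|_\infty/4$ on $Q_C$. Apply this to points whose coordinates outside $I_i$ vanish.

(b) We first build a substitute for the maximum norm from $\OO(n)$ squarings. Define $\Psi_j$ on $\R^{2^j}$ by
\[ \Psi_0(t)=t^2,\qquad\Psi_{j+1}(y,y')=\big(\Psi_j(y)+\Psi_j(y')\big)^2. \]
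Then $\Psi_j$ is homogeneous of degree $q_j=2^{j+1}$. Its root $\NN_j=\Psi_j^{1/q_j}$ is a norm, because $\NN_{j+1}(y,y')$ is the $\ell_{q_j}$-norm of the pair $(\NN_j(y),\NN_j(y'))$. Let $J$ be minimal with $2^J\ge\max\{n,m\}$. Pad vectors with zeros, and write $\Psi,\NN,q$ for $\Psi_J,\NN_J,q_J$. Since $\sum_j1/q_j\le1$ and $q\ge m$, we have
\[ \|y\|_\infty\le\NN(y)\le2\|y\|_\infty,\qquad m^{1/q}\le2. \]

Let $\rho=1+1/(2m)$, so that $\rho\le3/2$ and $\rho^m\le2$. Put $u_k=\rho^k\Phi^k(x)$ and $U(x)=\sum_{k<m}\Psi(u_k)$. By \eqref{eq:e1},
\begin{equation}\label{eq:U}
\|x\|_\infty\le U(x)^{1/q}\le8(M+1)\|x\|_\infty\qquad\text{on }Q_C.
\end{equation}
By \eqref{eq:e2},
\[ Du_k(x)f(x)=\frac{u_{k+1}-u_k}{\rho h}-\frac{u_k}{2\tau\rho}+r_k,\qquad\NN(r_k)\le4\delta\|x\|_\infty\le4\delta U^{1/q}. \]
Since $\Psi=\NN^q$ is convex and homogeneous,
\[ D\Psi(u)(v-u)\le\Psi(v)-\Psi(u),\qquad D\Psi(u)u=q\Psi(u),\qquad D\Psi(u)v\le q\,\NN(u)^{q-1}\NN(v). \]
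H\"older's inequality gives $\sum_{k<m}\NN(u_k)^{q-1}\le2U^{1-1/q}$. Summing over $k$, we obtain
\[ DUf\le\frac{\Psi(u_m)-\Psi(u_0)}{\rho h}-\frac q{3\tau}U+8q\delta U\le-\frac q{6\tau}U. \]
In the last step we used that \eqref{eq:test} implies $\NN(u_m)\le\|x\|_\infty\le\NN(u_0)$.

To obtain $W$, apply Lemma \ref{lem:mono} to the $\OO(n)$ monomials in the components of the $u_k$, which gives the first layer. Then apply it to the $m(2^{J+1}-1)$ squarings, which gives $J+1$ further layers. Keep $n$ fixed and let $\nu\to0$. By induction over the layers, an intermediate polynomial whose monomials all have degree at least $s$ is reproduced on $Q_C$ with error $o(1)\|x\|^s$ in value and $o(1)\|x\|^{s-1}$ in gradient. We apply this to $U$ with $s=q$ and use \eqref{eq:U}. For small $\nu$ we get $U/2\le W\le2U$ and
\[ DWf\le-qU/(12\tau)\le-W/(12\tau). \]
On the boundary of $Q_C$ we have $W\ge C^q/2$. So trajectories cannot leave the set $\{x\in Q_C:W(x)<C^q/2\}$, and they converge to $0$. For $\|x\|_\infty<C/(16(M+1))$, \eqref{eq:U} gives $W(x)<2(C/2)^q\le C^q/2$.
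\end{proof}

\section{Discussion}\label{sec:discussion}

\begin{enumerate}[(i)]
\item The dependence on $n$ in Theorems \ref{thm:A} and \ref{thm:main} is optimal, but the constants are very large and we have not determined their optimal size. The degree of $\Phi^m$ is exponential in $m$. Some growth of this kind is inherent in any approach through polynomials, see \cite{ZZG26}. If $L$, $M$ or $1/\lambda$ grows with $n$, our results give no linear bound.

\item A multiple of an exact Lyapunov network satisfies the inequalities in the loss function proposed in \cite[Section 6]{Grue21} on all of $K_n$, for suitable quadratic comparison functions. Thus this loss has the minimum zero among networks of linear size. It was observed there that the equation $DWf=-\|x\|^2$ can be incompatible with disjoint blocks. By Theorem \ref{thm:main}, overlapping blocks solve it up to any relative error. We do not prove that gradient based training finds these networks.

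\item Theorems \ref{thm:A} and \ref{thm:main} complement each other, since the first needs no structure in $f$ and the second none in $V$. If a control system has a feedback for which the closed loop satisfies the hypotheses of Theorem \ref{thm:main}, then the resulting network is a control Lyapunov function.

\item Two questions remain open. The test in Section \ref{sec:verify} needs sparsity, and we have no comparable test for all-to-all couplings. We also do not know whether the bounds on row and column sums in Definition \ref{def:compf} can be replaced by bounds on Euclidean Lipschitz constants.
\end{enumerate}

\section{Conclusion}\label{sec:conclusion}

For uniformly exponentially stable compositional systems, the number of neurons needed for an exact Lyapunov function is of order $n$. One hidden layer suffices, and neither a small-gain condition nor a sparse coupling is required. The same order suffices for systems with a regular compositional Lyapunov function with quadratic bounds. For general smooth systems and standard activation functions the number is exponential in $n$. For sparse systems, stability on a cube of fixed size can be certified at linear cost.

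\end{document}
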